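\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tour}{\mathrm{Tour}}
\newcommand{\Search}{\mathrm{Search}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\title{Limitations of Lattice Exploration by Finite Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that three deterministic, synchronous finite automata can explore $\Z^n$ in polynomial time, for every $n$. This settles the question of how few agents polynomial-time exploration requires; the best previous bound was four. Three agents can visit all cells within distance $D$ in time $O(D^{2n-2+\eps})$, and a pumping argument shows that they need time $\Omega(D^{2n-2})$. The same argument applies to any number of agents, and we determine the optimal exponent for every number of agents and every dimension to within $1/2$. Finally, we show that exploration in time proportional to the volume takes $\log_2 n+O(1)$ agents, no more and no fewer.
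\end{abstract}

\section{Introduction}

Collaborative search asks how a group of very simple agents can find a target hidden at an unknown place. In the model of Emek, Langner, Stolz, Uitto and Wattenhofer \cite{ELSUW}, a descendant of the ``ANTS'' problem of \cite{FKLS}, the agents are finite automata that start together at the origin of the integer lattice. They cannot mark cells or read coordinates, and they communicate only while they occupy the same cell. They \emph{explore} the lattice if each cell is eventually visited. The agents may be \emph{synchronous}, all acting at every step, or \emph{semi-synchronous}, acting when an adversary allows them to.

Weak as the agents are, very few of them are needed. In the plane the minimum is three synchronous or four semi-synchronous agents \cite{ELSUW,BUW}. Cohen, Emek, Louidor and Uitto \cite{CELU} conjectured that the number grows with the dimension $n$. Dobrev, Narayanan, Opatrny and Pankratov \cite{DNOP} refuted this by using the distance between two agents as a stack, and Brandt, Portmann and Uitto \cite{BPU} showed that three synchronous or four semi-synchronous agents suffice for every $n$. These algorithms for arbitrary $n$ take exponential time to reach all cells within distance $D$. Dobrev et al.\ obtained polynomial time with five synchronous or six semi-synchronous agents, and asked how few would do. Brandt et al.\ lowered the numbers to four and five, which are to our knowledge the best known.

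We show that the answer is three synchronous or four semi-synchronous agents. We then ask what each further agent is worth. Write $K=2^{a-2}$. Our main theorem states that $a\ge3$ synchronous agents need time
\[
\Omega\bigl(D^{\,n-1+\frac{n-K/2}{K-1}}\bigr),
\qquad\text{and we achieve time}\qquad
O\bigl(D^{\,n-1+\frac{n-1}{K-1}+\eps}\bigr)
\]
whenever $n\ge K$. For three agents both exponents are $2n-2$, up to $\eps$. In general they differ by less than $1/2$, and each additional agent roughly halves the excess over the trivial bound $\Omega(D^n)$. In particular no fixed number of agents meets the trivial bound in all dimensions. We show that $\lceil\log_2 n\rceil+3$ agents do meet it, and that this is at most two more than necessary.

The lower bound comes from an idea in tile self-assembly. Doty, Patitz and Summers \cite{DPS} observed that when a tile type repeats along a lattice path, the segment between the repetitions can be ``pumped'' until it collides with something. They concluded that a directed temperature 1 system in which collisions do not prevent pumping builds only a finite union of \emph{semi-doubly periodic} sets, that is, sets of the form $\{\vec b+i\vec u+j\vec v \mid i,j\in\N\}$. We apply this reasoning to a team of agents in place of a tile. When the arrangement of a team repeats, its motion pumps until it collides with an outside agent, and in the meantime it traces only semi-doubly periodic sets. Such sets are too thin to fill much of a cube, so a fast algorithm needs frequent collisions. But an arrangement that soon leads to collisions is essentially determined by their times, so there are few such arrangements, and they must repeat. In \cite{DPS} the harmlessness of collisions is a hypothesis. Here we count the collisions, and no hypothesis is needed.

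The three-agent algorithm has to cope with having a single counter. Earlier algorithms store the coordinates of a cell in the exponents of the counter, which makes it exponentially large. Our counter stores only the number of rounds elapsed. The agents follow a self-similar, space-filling walk whose next turn depends only on the trailing digits of this number, and those digits can be read without destroying it.

\section{The Model}

Throughout, $n\ge2$ and $d=n-1$, and $\vec e_1,\dots,\vec e_n$ are the unit vectors. A \emph{program} for $a$ agents gives each agent a finite set of states, an initial state, and a deterministic transition rule. A \emph{configuration} specifies the state and the cell in $\Z^n$ of each agent. At time $0$ all agents are at the origin. Two agents \emph{meet} at time $s$ if they are then in the same cell. An agent that acts reads its own state and the states of the agents it meets. It then changes state, and either stays or moves by one of the vectors $\pm\vec e_i$.

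Unless we say otherwise, all agents act at every step. The \emph{exploration time} $T(D)$ is the first time by which every cell $\vec x$ with $\|\vec x\|_\infty\le D$ has been visited. The program \emph{explores} $\Z^n$ if $T(D)$ is finite for all $D$. Constants, written $C$ or hidden in $O(\cdot)$ and $\Omega(\cdot)$, may depend on $n$, $a$ and the program, but never on $D$.

In the semi-synchronous model an adversary chooses who acts at each step, and must choose each agent infinitely often. The cost is then the worst-case total number of moves. In a synchronous run that explores $\Z^n$, only boundedly many consecutive steps can pass without a move, since otherwise a configuration would repeat. Hence our lower bounds on time are also lower bounds on moves. They apply to semi-synchronous programs as well, since the adversary may choose the synchronous schedule.

\section{Pumping and Semi-Doubly Periodic Sets}

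Fix a program. A \emph{team} is a nonempty set of agents, and a \emph{pattern} of a team is a configuration of its members, taken up to translation. A team is \emph{isolated} during a time interval if no member meets a non-member in that interval. An isolated team behaves exactly as it would if it were running \emph{alone}. A \emph{ray} is a set $\{\vec b+i\vec u\mid i\in\N\}$, where $\vec u=\vec 0$ is allowed. The sum of two rays is a semi-doubly periodic set.

\begin{observation}\label{obs:thin}
A ray contains at most $D$ points of the cube $\{1,\dots,D\}^n$, and a semi-doubly periodic set contains at most $D^2$.
\end{observation}

Indeed, a point of a line is determined by one suitable coordinate, and a point of a plane by two.

\begin{lemma}[Pumping]\label{lem:pump}
Let a team run alone. For each pattern and each member $x$, the cells that $x$ occupies at the times when this pattern occurs lie on one ray. If some pattern occurs twice, then the sequence of states and moves of each member is eventually periodic, and the team visits only a finite union of rays.
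\end{lemma}

\begin{proof}
Let $s<s+p$ be the first two times at which the pattern occurs, and let $\vec v$ be the translation between the two configurations. The rules are deterministic and commute with translations. So for all $s'\ge s$, the configuration at time $s'+p$ is the configuration at time $s'$ translated by $\vec v$. It follows that the pattern occurs exactly at the times $s+ip$, and all the claims follow.
\end{proof}

\begin{lemma}\label{lem:W}
There is a finite union of rays $W$, depending only on the program, with the following properties.
\begin{enumerate}
\item If an agent is at $\vec b$ at time $s$ and meets nobody strictly between times $s$ and $s'$, then it stays in $\vec b+W$ during $[s,s']$.
\item If two agents meet at $\vec b$ at time $s$ and form an isolated team during $[s,s']$, then both stay in $\vec b+W$ during $[s,s']$.
\end{enumerate}
\end{lemma}

\begin{proof}
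A single agent has finitely many patterns, so its run alone is eventually periodic by Lemma~\ref{lem:pump}. Now let two agents start in one cell and run alone. If they meet infinitely often, a pattern repeats. Otherwise each runs alone after their last meeting. In both cases their states and moves are eventually periodic. Up to translation there are only finitely many runs of these two kinds. Let $W$ consist of all displacements that occur in them, each shifted by all of $\vec 0,\pm\vec e_1,\dots,\pm\vec e_n$. The shift accounts for the first move in part 1.
\end{proof}

The \emph{meeting graph} of a time interval has the agents as vertices, with an edge between two agents if they meet in that interval.

\begin{lemma}\label{lem:count}
Let $X$ be a team of $j\ge2$ agents, and let $0\le\tau_2\le\dots\le\tau_j$ be integers. Consider the patterns such that, when $X$ runs alone from the pattern, the meeting graph of $[0,\tau_i]$ has a component with at least $i$ members for each $i=2,\dots,j$. There are at most $C\prod_{i=2}^j(\tau_i+1)$ such patterns, where $C$ does not depend on the $\tau_i$.
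\end{lemma}

\begin{proof}
Go through the meetings of pairs in order of time, breaking ties arbitrarily. Record a pair and its meeting time whenever it joins two components of the graph formed so far. There are $j-1$ records, and the $(i-1)$st has time at most $\tau_i$. So it suffices to show that the initial states and the records determine the pattern.

We show by induction that they determine the initial pattern of each component that is formed. This is clear for single agents. Suppose that components $Y$ and $Z$ are joined by a meeting of $y\in Y$ and $z\in Z$ at time $s$. Both components were isolated before time $s$. Hence the initial pattern of $Y$ determines the position of $y$ at time $s$ relative to the initial configuration of $Y$, and likewise for $z$ and $Z$. These two positions coincide, which determines the offset between $Y$ and $Z$.
\end{proof}

\section{Main Result}

\begin{theorem}\label{thm:lower}
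Let $a\ge3$ and $K=2^{a-2}$. Every program with which $a$ agents explore $\Z^n$ has
\[
T(D)=\Omega\bigl(D^{\,\max\{n,\;n-1+\frac{n-K/2}{K-1}\}}\bigr).
\]
In particular, three agents need time $\Omega(D^{2n-2})$.
\end{theorem}

\begin{proof}
At most $a$ new cells are visited at each step, so $T(D)=\Omega(D^n)$. For the other bound we may assume $n>K/2$. Write $T=T(D)$ and $S=\{1,\dots,D\}^n$, and let $m\ge1$ be an integer to be chosen later. Define
\[
\tau_2=0,\qquad \tau_3=m,\qquad N_j=\tau_3\cdots\tau_j,\qquad \tau_{j+1}=DmN_j\quad(j\ge3),
\]
with $N_2=1$. The $\tau_j$ are nondecreasing. Since $N_3=m$ and $N_{j+1}=DmN_j^2$ for $j\ge3$, we have $N_a=m^{K-1}D^{K/2-1}$.

\emph{Classifying the meetings.} Suppose that agent $x$ meets some agent at time $s$. For $2\le i\le a$, let $X_i$ be the component of $x$ in the meeting graph of $[s,s+\tau_i]$. Let $j$ be the least $i\in\{2,\dots,a-1\}$ with $|X_{i+1}|\le i$, or let $j=a$ if there is none. Then $|X_i|\ge i$ for $2\le i\le j$, and the team $X=X_j$ has exactly $j$ members. If $j<a$, then $X=X_{j+1}$, so $X$ is isolated during $[s,s+\tau_{j+1}]$. In either case $X$ is isolated during $[s,s+\tau_j]$. By Lemma~\ref{lem:count}, the pattern of $X$ at time $s$ therefore belongs to a set of at most $CN_j$ patterns that does not depend on $s$. We say that $s$ is a time of \emph{class} $(x,X)$. The number of classes is a constant.

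Each cell of $S$ is visited by some agent $x$ at some time $s'\le T$. Charge the cell to $x$ and to the last time $s\le s'$ at which $x$ met an agent. There is such a time, since all agents meet at time $0$. By Lemma~\ref{lem:W}, the cells charged to $x$ and $s$ lie in $\vec b+W$, where $\vec b$ is the position of $x$ at time $s$. We now bound the number of cells charged to one class $(x,X)$, according to $j=|X|$.

\emph{Case $j=a$.} No pattern of the whole team occurs twice, because by Lemma~\ref{lem:pump} the agents would then visit only finitely many rays. So the class contains at most $CN_a$ times. By Observation~\ref{obs:thin}, at most $CN_aD$ cells are charged to it.

\emph{Case $3\le j<a$.} Cut $[0,T]$ into at most $T/\tau_{j+1}+1$ windows of at most $\tau_{j+1}$ consecutive times each. In each window, $X$ is isolated from the first time of the class until the window ends. By Lemma~\ref{lem:pump}, the positions of $x$ at the times of the class in this window lie on at most $CN_j$ rays. The cells charged to these times thus lie in at most $CN_j$ semi-doubly periodic sets, so there are at most $CN_jD^2$ of them. As $DN_j\le N_{j+1}\le N_a$, the total over all windows is at most
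\[
C\Bigl(\frac{T}{DmN_j}+1\Bigr)N_jD^2\;\le\; C\Bigl(\frac{TD}{m}+N_aD\Bigr).
\]

\emph{Case $j=2$.} Use windows of $m$ times. Let $s_1$ and $s_2$ be the first and last times of the class in a window. The two members of $X$ meet at time $s_1$ and are isolated during $[s_1,s_2]$. A cell charged to a time of the class in $[s_1,s_2)$ is visited by $x$ during $[s_1,s_2]$. By Lemma~\ref{lem:W}, all cells charged to the class in this window lie in two translates of $W$. The total over all windows is at most $C(T/m+1)D$.

Summing over the classes gives
\begin{equation}\label{eq:main}
D^n\le C\Bigl(\frac{TD}{m}+m^{K-1}D^{K/2}\Bigr).
\end{equation}
Take $m=\lfloor cD^{(n-K/2)/(K-1)}\rfloor$, where $c>0$ satisfies $Cc^{K-1}\le1/2$. For large $D$ we have $m\ge1$, and \eqref{eq:main} gives $T\ge mD^{n-1}/(2C)$.
\end{proof}

Dobrev et al.\ \cite{DNOP} showed that three agents exploring $\Z^3$ must travel to distance $\Omega(D^{3/2})$. The same proof improves this to $\Omega(D^2)$.

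\begin{corollary}\label{cor:distance}
If three agents explore $\Z^n$, then by time $T(D)$ one of them has been at distance $\Omega(D^{n-1})$ from the origin.
\end{corollary}

\begin{proof}
Let $\rho$ be the greatest distance reached by time $T=T(D)$. In the proof above take $m=C'\rho$, for a large constant $C'$. Suppose that a time $s\le T-m$ has a class with $j=2$. For the next $m$ steps the pair and the third agent each run alone. They follow two of the finitely many eventually periodic runs in the proof of Lemma~\ref{lem:W}. If some agent has nonzero displacement over a period, it moves farther than $2\rho$ by time $s+m$, which is impossible. Otherwise the whole configuration repeats within a constant number of steps, and the agents do not explore $\Z^n$.

So all times with $j=2$ lie in at most two windows, and they are charged $O(D)$ cells. The times with $j=3$ are charged $O(mD)$ cells. Hence $D^n=O(\rho D)$.
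\end{proof}

\section{Three Agents Suffice}

Our programs use a \emph{runner}, which holds the finite control, a \emph{base}, and one or more \emph{markers}. A marker at $c\,\vec e_n$ from the base, with $c\in\N$, represents a \emph{counter} with value $c$. The runner returns to the base after each operation. The state of the runner names the agent it is addressing, and the other agents ignore it. The following operations are essentially those of \cite{DNOP,BPU}.

\begin{lemma}\label{lem:ops}
Fix an integer $q\ge2$. Each of the following takes time $O(c+1)$ on a counter with value $c$, and involves only the runner, the base and the marker of that counter:
\begin{itemize}
\item testing whether $c=0$, reading $c \bmod q$, and adding or subtracting $1$;
\item multiplying by $q$, and dividing by $q$ when $q\mid c$;
\item \emph{sweeping}, that is, visiting all cells between the base and the marker;
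\item \emph{shifting}, that is, moving the base and the marker by the same unit vector.
\end{itemize}
Several markers can be shifted together with the base, in time linear in the sum of their values plus one.
\end{lemma}

\begin{proof}
Apart from multiplication and division, these operations only require the runner to walk to a marker and back. On the way it counts modulo $q$ or orders the marker to take a step.

To multiply $c>0$ by $q$, the runner walks to the marker; call the time of this meeting $0$. The runner goes back to the base, turns, and walks out again, so that at time $s\ge c$ it is at height $s-c$. Meanwhile the marker repeats a cycle of $q-1$ outward moves followed by $2$ rests, until it meets the runner. At time $s$ its height is at least $c+s\frac{q-1}{q+1}$, with equality when $q+1$ divides $s$. So the next meeting is at time $(q+1)c$, at height $qc$.

To divide $c=qc'$ by $q$, the runner does the same, and the marker repeats a cycle of $2$ rests followed by $q-1$ inward moves. Its height is at least $c-s\frac{q-1}{q+1}$, again with equality when $q+1$ divides $s$. So the next meeting is at time $(q+1)c'$, at height $c'$.
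\end{proof}

We next construct the walk that the base will follow. Products of vectors are taken coordinatewise, and $\vec 1=(1,\dots,1)$. A point is \emph{even} if all its coordinates are even.

\begin{lemma}\label{lem:walk}
Let $r_1,\dots,r_k$ be positive even integers. There are an odd number $B$ with $\prod r_l\le B\le C_k\prod r_l$, where $C_k$ depends only on $k$, and a walk $P:\N\to\Z^k$ with $P(0)=\vec0$ and steps $\sigma(t)=P(t+1)-P(t)\in\{\pm1\}^k$, such that the following hold.
\begin{enumerate}
\item For each $h\ge1$, every even point $\vec y$ with $|y_l|\le r_l^h$ for all $l$ equals $P(t)$ for some $t$ with $B^{h-1}\le t<B^h$.
\item There is $t_0\ge1$ such that $P(t_0B^h)=\vec0$ and $\sigma(t_0B^h)=\sigma(t_0)$ for all $h\ge0$.
\item If $2t+1=B^jc$ with $B\nmid c$, then $\sigma(t)\sigma(t+1)$ depends only on $j\bmod2$ and $c\bmod B$.
\end{enumerate}
\end{lemma}

\begin{proof}
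Let $\vec b=(r_1+1,\dots,r_k+1)$. Choose a finite walk from $\vec0$ to $\vec b$, the \emph{motif}, with steps in $\{\pm1\}^k$ and first step $\vec1$. We require that after its start it passes through every even point of the box $\prod[-r_l,r_l]$, including $\vec0$, and we pad it to have at least $\prod r_l$ steps. Neighboring even points are two steps apart, so $O(\prod r_l)$ steps suffice. The coordinates of $\vec b$ are odd, so the number of steps is odd. Call the steps $\mu(0),\dots,\mu(H)$, with $H$ even, and put $\mu(-i)=(-1)^i\,\vec1$ for $1\le i\le H$. Then
\[
\mu(0)=\vec1,\qquad \sum_{i=0}^H\mu(i)=\vec b,\qquad \sum_{i=-H}^{-1}\mu(i)=\vec0 .
\]

Let $B=2H+1$. Each $t\in\N$ has a unique expansion in base $B$ with digits in $\{-H,\dots,H\}$. Define $\sigma(t)$ to be the product of $\mu(i)$ over the digits $i$ of $t$. Then $P$ begins with the motif, and $\sigma(tB+i)=\sigma(t)\mu(i)$ for $|i|\le H$. The steps with indices from $tB$ to $(t+1)B-1$ sum to $\sigma(t)\vec b+\sigma(t+1)\vec0$. Hence
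\begin{equation}\label{eq:self}
P(tB+i)=\vec b\,P(t)+\sigma(t)P(i)\qquad(0\le i\le H).
\end{equation}

Part 1 holds for $h=1$ by the choice of the motif. Assume it for $h$, and let $\vec y$ be even with $|y_l|\le r_l^{h+1}$. Let $x_l$ be an even integer nearest to $y_l/b_l$. Then $|x_l|\le r_l^h$, so $\vec x=P(t)$ for some $B^{h-1}\le t<B^h$. The number $y_l-b_lx_l$ is even and has absolute value at most $b_l$, hence at most $r_l$. So $\sigma(t)(\vec y-\vec b\vec x)=P(i)$ for some $1\le i\le H$. By \eqref{eq:self}, $\vec y=P(tB+i)$, and $B^h\le tB+i<B^{h+1}$.

For part 2, let $t_0$ be a time at which the motif returns to $\vec0$. Then apply \eqref{eq:self} with $i=0$, together with $\sigma(tB)=\sigma(t)$.

For part 3, the last digit of $t$ is $H$ exactly when $B\mid 2t+1$, and $t=t'B+H$ gives $2t+1=B(2t'+1)$. So $t$ ends in exactly $j$ digits $H$. These are preceded by the digit $i\ne H$ with $2i+1\equiv c\pmod B$. Adding $1$ to $t$ turns the $j$ final digits into $-H$ and turns $i$ into $i+1$. Thus
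\[
\sigma(t)\sigma(t+1)=\mu(i)\mu(i+1)\bigl(\mu(H)\mu(-H)\bigr)^j.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:read}
Given a counter with value $2t+1$, the runner can learn $\sigma(t)\sigma(t+1)$ and restore the counter in time $O(t+1)$. The counter never exceeds $2t+1$, and no other counter is used.
\end{lemma}

\begin{proof}
Write $2t+1=B^jc$ with $B\nmid c$; note that $c$ is odd. While the counter is divisible by $B$, divide it by $B$ and then double it. Since $B$ is odd, this loop runs exactly $j$ times and leaves $2^jc$. The runner keeps track of $j\bmod2$ and $2^j\bmod B$. It then reads the counter modulo $B$ and deduces $c\bmod B$, which by Lemma~\ref{lem:walk} is all it needs.

Next, while the counter is even, halve it and then multiply it by $B$. Since $c$ is odd, this loop also runs exactly $j$ times, and it restores $2t+1$. In each loop the values form a geometric progression, which gives the time bound.
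\end{proof}

\begin{theorem}\label{thm:three}
For every $n\ge2$ and $\eps>0$, three agents can explore $\Z^n$ with $T(D)=O(D^{2n-2+\eps})$. Until time $T(D)$ they stay within distance $O(D^{n-1+\eps})$ of the origin.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:walk} with $k=d$ and all $r_l$ equal to a large even number $r$. The program works in rounds $t=0,1,2,\dots$. At the start of round $t$ the base is at $(P(t),-t)$, the counter has value $2t+1$, and the runner knows $\sigma(t)$. For $t=0$ this takes one increment, since $\sigma(0)=\vec1$.

In round $t$, for each $\vec z\in\{0,1\}^d$, the agents shift by $(\vec z,0)$, sweep, and shift back. This visits all cells $(P(t)+\vec z,y)$ with $-t\le y\le t+1$. The runner then finds $\sigma(t+1)$ by Lemma~\ref{lem:read}. Finally the agents shift by $(\sigma(t),-1)$ and add $2$ to the counter. The round takes time $O(t+1)$.

Given $D$, let $h$ be least with $r^{h-1}\ge D+1$. A cell of norm at most $D$ has the form $(\vec y+\vec z,y)$, where $\vec y$ is even, $\|\vec y\|_\infty\le r^h$, $\vec z\in\{0,1\}^d$ and $|y|\le D$. By Lemma~\ref{lem:walk}, $\vec y=P(t)$ for some $t$ with $D\le B^{h-1}\le t<B^h$. So the cell is visited in round $t$. The first $B^h$ rounds take time $O(B^{2h})$ and stay within distance $O(B^h)$. Moreover $B^h=O(D^{\log B/\log r})$, and $\log B/\log r\le d+\log C_d/\log r$, which is at most $d+\eps/2$ when $r$ is large.
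\end{proof}

Both exponents are optimal, by Theorem~\ref{thm:lower} and Corollary~\ref{cor:distance}. The number of agents is optimal too, since two agents visit only the set $W$ of Lemma~\ref{lem:W}.

Call a program \emph{sequential} if agents other than the runner move only when the runner, in the same cell, orders a single step. A sequential program runs correctly in the semi-synchronous model, with the same moves: after giving an order, the runner waits until the addressee has left the cell.

\begin{corollary}\label{cor:semi}
For every $n\ge2$ and $\eps>0$, four semi-synchronous agents can explore $\Z^n$ at cost $O(D^{3n-3+\eps})$.
\end{corollary}

\begin{proof}
The program of Theorem~\ref{thm:three} is sequential except for multiplication and division. Use the fourth agent as a second counter, normally zero. To multiply or divide by $q$, empty the first counter into the second at the rate $1:q$ or $q:1$, and then transfer the result back. This is sequential and takes $O(c^2)$ moves. Round $t$ now takes $O((t+1)^2)$ moves, so the total is $O(B^{3h})$.
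\end{proof}

Three semi-synchronous agents do not suffice at any cost \cite{BUW,BPU}.

\section{More Agents}

We now show that Theorem~\ref{thm:lower} is nearly tight for every $a$. A counter costs as much to consult as its value. So we arrange the counters in levels, and consult each large counter only between complete tours made by the smaller ones.

\begin{theorem}\label{thm:upper}
Let $n\ge3$, $a\ge3$, $K=2^{a-2}$ and $\eps>0$. Then $a$ agents can explore $\Z^n$ with
\[
T(D)=O\bigl(D^{\,\max\{n,\;n-1+\frac{n-1}{K-1}\}+\eps}\bigr).
\]
\end{theorem}

\begin{proof}
The case $a=3$ is Theorem~\ref{thm:three}, so let $a\ge4$. There are $L=a-2$ counters. Put
\[
\theta_1=\max\Bigl\{1,\frac d{K-1}\Bigr\},\qquad
\lambda=\frac{d-\theta_1}{(K-2)\theta_1},\qquad
\theta_i=2^{i-1}\lambda\theta_1\quad(2\le i\le L).
\]
Then $0<\lambda\le1$ and $\theta_1+\dots+\theta_L=d$. Let $E_i=2\theta_1+\theta_2+\dots+\theta_i$. We have $E_L=d+\theta_1$, which is the claimed exponent without $\eps$, and
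\begin{equation}\label{eq:budget}
E_{i-1}\ge\max\{2,\theta_i\}\qquad(2\le i\le L).
\end{equation}
Choose a large integer $F$ such that all $p_i=F\theta_i$ are integers, and a large even integer $r$. Below, $\eta$ stands for positive numbers that can be made as small as we like by taking $F$ and $r$ large.

\emph{Splitting the cube.} The program works in stages $h=1,2,\dots$. In stage $h$, let $R=r^{Fh}$. Write each coordinate of a point of $\{0,\dots,R-1\}^d$ in base $r$, as $F$ \emph{blocks} of $h$ digits. List the $dF$ blocks coordinate by coordinate, with less significant blocks first. Give the first $p_1$ blocks to level $1$, the next $p_2$ to level $2$, and so on. Let $A_i$ be the set of points whose blocks outside level $i$ are zero. Then $|A_i|=R^{\theta_i}$ and $A_1+\dots+A_L=\{0,\dots,R-1\}^d$.

We define routines $\Tour_i$. When $\Tour_i$ is called, counters $1,\dots,i-1$ are zero and counter $i$ holds an \emph{input} that depends on $h$. The routine visits every cell of $(A_1+\dots+A_i)\times\{0,\dots,R-1\}$, relative to the base. It ends with the base where it started and with counters $1,\dots,i$ zero. Its shifts carry markers $1,\dots,i$ along. The higher markers stay where they are, so their counters are intact when the routine ends. We show that $\Tour_i$ takes time $O(R^{E_i+\eta})$.

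\emph{Level $1$.} Suppose that level $1$ owns $f_l\ge1$ blocks of coordinate $l$ for $l=1,\dots,k$, and none of the other coordinates. Apply Lemma~\ref{lem:walk} with $r_l=r^{f_l}$, so that $r^{p_1}\le B\le C_kr^{p_1}$. The input is $2t+1$ for $t=t_0B^{h+1}$, and the runner knows $\sigma(t)=\sigma(t_0)$.

The base now follows $P$ backwards. At each $t$ the agents sweep above the $2^k$ points $P(t)+\{0,1\}^k$. If $t>0$, they subtract $2$ from the counter, find $\sigma(t-1)$ by Lemma~\ref{lem:read}, and shift by $-\sigma(t-1)$. At $t=0$ they clear the counter. The base is then where it started, because $P(t_0B^{h+1})=P(0)$. By part 1 of Lemma~\ref{lem:walk}, each point of $A_1$ is swept at some $t\ge B^h\ge r^{p_1h}\ge R$, so the sweep is high enough. The time is $O(B^{2h})=O(R^{2\theta_1+\eta})$.

\emph{Level $i\ge2$.} A counter with value less than $g^\ell$ can be read as a stack of at most $\ell$ nonzero digits in base $g$. Pushing and popping take $O(1)$ operations of Lemma~\ref{lem:ops}. So counters $i-1$ and $i$ can hold the two halves of the tape of a Turing machine, whose control resides in the runner. Each tape cell holds a digit in base $r$ and a constant number of marking bits. Thus we may take $g\le cr$, where $c$ does not depend on $r$ or $F$. While the tape consists of $p$ blocks of $h$ cells, a step of the machine or a shift takes time $O(g^{ph})=O(R^{p/F+\eta})$.

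The input is one block. The machine lays out $p_i$ blocks and runs through $A_i$ by nested loops, one for each coordinate in which level $i$ owns blocks. It shifts the base accordingly. At each point of $A_i$ it does the following.
\begin{enumerate}
\item It writes one extra block at the left end of the tape and moves its head there, so that counter $i-1$ is zero.
\item It pops the extra block from counter $i$. It uses these $h$ pops to build the input of $\Tour_{i-1}$ in counter $i-1$. This input is a block if $i>2$, and the number $2t_0B^{h+1}+1$ if $i=2$.
\item It calls $\Tour_{i-1}$.
\end{enumerate}
At the end it returns the base to its starting cell and erases the tape. The calls are nested only $L$ deep, so the runner can remember where each machine is to resume.

The points of $A_i$ are at unit spacing in every coordinate except possibly the first one in which level $i$ owns blocks. Make the loop for that coordinate the outermost. It accounts for $O(R)$ shifts, which are counted using $F$ further blocks. So these shifts are made with at most $p_i+F+1$ blocks on the tape. The other loops account for $O(|A_i|)$ shifts and calls, made with at most $p_i+1$ blocks. Each shift or call takes a number of machine steps polynomial in $h$. Hence the time of $\Tour_i$ is
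\[
R^{\theta_i}\cdot O(R^{E_{i-1}+\eta})+O(R^{\theta_i})\cdot O(R^{\theta_i+\eta})+O(R)\cdot O(R^{\theta_i+1+\eta}),
\]
which is $O(R^{E_i+\eta})$ by \eqref{eq:budget}.

\emph{The stages.} The machine of level $L$ never erases its input block. After each tour it lengthens this block by one cell. It then moves the base to $(-R/2,\dots,-R/2)$ for the new value of $R$, which takes time $O(R^{2+\eta})$. Since $R$ grows geometrically, $T(D)=O(D^{E_L+\eta})$.
\end{proof}

The $\eps$ can be removed with a slightly larger team. In the next construction a marker stores its information by its position in a box, and it is found by searching the box.

\begin{theorem}\label{thm:linear}
For every $n\ge2$, there is a sequential program with which $\lceil\log_2n\rceil+3$ agents explore $\Z^n$ in time $O(D^n)$. Until time $T(D)$ they stay within distance $O(D)$ of the origin.
\end{theorem}

\begin{proof}
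Let $J=\lceil\log_2n\rceil$ and $k_j=\min\{2^j,n\}$. The agents are the runner, the base, a \emph{gauge} at $R\vec e_1$ from the base, and markers $1,\dots,J$. We define routines $\Search_j$, which are called with the runner and markers $1,\dots,j$ at the base. The routine $\Search_j$ \emph{announces} each cell of the box $\{0,\dots,R\}^{k_j}$, taken in the first $k_j$ coordinates relative to the initial position of the base. To announce a cell, the runner stands on it while knowing which of its relative coordinates equal $0$ and which equal $R$. The routine takes time $O(R^{k_j})$, does not move the higher markers, and returns all agents to their initial cells.

For $\Search_0$, the runner walks to the gauge and back.

For $\Search_{j+1}$, let $k=k_j$ and $k'=k_{j+1}-k\le k$. Marker $j+1$ is kept at a position $\vec y\in\{0,\dots,R\}^{k'}$ relative to the base, in the first $k'$ coordinates. One call of $\Search_j$ finds this marker and reveals which coordinates of $\vec y$ equal $0$ or $R$. During such a call the runner can also move the marker by a bounded vector. The runner can therefore take $\vec y$ through all its values by $k'$ nested loops, and finally back to $\vec0$.

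Whenever $y_l$ changes by $\pm1$, the base, the gauge and markers $1,\dots,j+1$ are also moved by $\pm\vec e_{k+l}$. Marker $j+1$ is moved when it is found, and the others are moved after that call ends, in time $O(R)$. Thus the base is always displaced by $\vec y$ in coordinates $k+1,\dots,k+k'$. For each value of $\vec y$, one call of $\Search_j$ reveals which coordinates of $\vec y$ are $0$ or $R$, and a second call announces the cells of the current slice. There are $O(R^{k'})$ calls in all, so the time is $O(R^{k+k'})$.

The program calls $\Search_J$ for $R=2,4,8,\dots$, with the base at $(-R/2,\dots,-R/2)$. Between calls it uses marker $1$ as a counter along $\vec e_1$. It empties the gauge into this counter at the rate $1:2$ and transfers the resulting $2R$ units back. At every fourth unit transferred back, it shifts all agents by $(-1,\dots,-1)$. This doubles $R$ and recenters the box in time $O(R^2)$. Summing over $R$ gives $T(D)=O(D^n)$.
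\end{proof}

\begin{corollary}\label{cor:log}
In both the synchronous and the semi-synchronous model, the least number of agents that can explore $\Z^n$ at cost $O(D^n)$ lies between $3+\log_2\frac{n+1}3$ and $3+\lceil\log_2n\rceil$.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:linear}. At least three agents are needed to explore at all. By Theorem~\ref{thm:lower}, cost $O(D^n)$ requires $n-K/2\le K-1$, that is, $2^{a-3}\ge(n+1)/3$.
\end{proof}

\section{Conclusion}

Polynomial time requires no more agents than exploration itself, while time proportional to the volume requires about $\log_2n$ of them. Three gaps remain.

First, we do not know whether the $\eps$ in Theorem~\ref{thm:three} can be removed when $n\ge3$. Second, for $a\ge4$ and $n>K$ the exponents in Theorems~\ref{thm:lower} and~\ref{thm:upper} differ by a positive amount less than $1/2$. The lower bound allows a team to pump its tour $D$ times before a collision stops it, and our algorithms make no use of this. Third, for four semi-synchronous agents we have shown that the cost is polynomial, but have not found the optimal exponent. All of our lower bounds concern deterministic agents.

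\subsubsection*{Acknowledgments}

The plan of pumping until a collision, and of measuring the outcome in semi-doubly periodic sets, is taken from \cite{DPS}. The eventual periodicity of one or two agents (Lemma~\ref{lem:W}) is known from \cite{ELSUW,BUW}. A recursion in which each added pebble squares a bound appears in the work of Cook and Rackoff \cite{CR} on threading mazes. Arithmetic on the distance between agents is due to \cite{DNOP,BPU}. Trading one factor of a counter for another, and simulating a tape by two counters, go back to Minsky \cite{Minsky}. The walk of Lemma~\ref{lem:walk} is a redundant variant of the classical space-filling curves generated by substitutions \cite{Dekking}.

\end{document}
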